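# A short proof that the algebraic rank of a divisor on a graph is at most its combinatorial rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caporaso, Len and Melo proved that the algebraic rank of a divisor class on a vertex-weighted graph is at most its combinatorial rank. We give a one-page proof from the definitions and the classical Riemann–Roch and Clifford bounds for an irreducible curve. A line bundle with many sections singles out a set of vertices to fire, and firing such sets repeatedly wins the chip-firing game. The proof uses no reduced divisors, no Dhar decomposition and no filtration of the space of sections. It also gives the uniform version of Barbosa, Christ and Melo. We add short proofs of the three equality cases of the original theorem.

## 1. Introduction

### Definitions

Let $G$ be a finite connected graph with vertex set $V$ and nonnegative integer vertex weights. Loops and multiple edges are allowed. Let $g(v)$ be the weight of $v$ plus the number of loops at $v$.

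A *divisor* is a function $d\colon V\to\mathbb Z$, thought of as $d(v)$ chips at each vertex $v$. Its *degree* is $\sum_v d(v)$, and it is *effective* if $d\ge0$. To *fire* a set $A\subseteq V$ is to send one chip along each edge from $A$ to $V\setminus A$. We write $d^A$ for the result. Thus
$$d^A(v)=d(v)-\operatorname{out}_A(v)\qquad(v\in A),$$
where $\operatorname{out}_A(v)$ is the number of edges from $v$ to $V\setminus A$. Firings generate an equivalence relation $\sim$. Throughout, $\delta$ is an equivalence class of divisors on $G$.

**Combinatorial rank** [BN, AC]. Form a graph $\widehat G$ by deleting the loops of $G$ and attaching $g(v)$ new vertices to each $v$, each joined to $v$ by two edges. Let $R_v$ consist of $v$ and its new vertices. Firing a new vertex $z\in R_v$ shows that $2z\sim 2v$.

Divisors on $G$ are extended by zero to $\widehat G$. Equivalent divisors stay equivalent, because firing $\bigcup_{v\in A}R_v$ in $\widehat G$ has the same effect as firing $A$ in $G$.

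For $d\in\delta$, the rank $r_G(\delta)$ is the largest $r\geq 0$ such that $d-E$ is equivalent on $\widehat G$ to an effective divisor, for every effective divisor $E$ of degree $r$ on $\widehat G$. It is $-1$ if there is no such $r$.

**Algebraic rank** [Cap]. Fix an algebraically closed field of any characteristic. A *curve dual to $G$* is a reduced projective nodal curve $X=\bigcup_{v\in V}C_v$ with weighted dual graph $G$. The irreducible component $C_v$ then has arithmetic genus $g(v)$. The *multidegree* of a line bundle $L$ on $X$ is the divisor $v\mapsto\deg L|_{C_v}$. Put
$$r^{\rm alg}(G,\delta)=\max_X\ \min_{d\in\delta}\ \max_L\ \bigl(h^0(X,L)-1\bigr),$$
where $X$ is dual to $G$ and $L$ has multidegree $d$. Exchanging $\max_X$ and $\min_d$ defines the *uniform algebraic rank* $r^{\rm ALG}(G,\delta)$ of [BCM]. Clearly $-1\le r^{\rm alg}\le r^{\rm ALG}$.

### The results

**Theorem 1.** *Let $r\ge0$. Suppose that every $d\in\delta$ is the multidegree of a line bundle with $h^0>r$ on some curve dual to $G$, which may depend on $d$. Then $r_G(\delta)\ge r$. Consequently*
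$$r^{\rm alg}(G,\delta)\le r^{\rm ALG}(G,\delta)\le r_G(\delta).$$

A class $\delta$ on a weightless loopless graph is *rank-explicit* if there are $d\in\delta$ and $u\in V$ such that $d(u)=\min_v d(v)$ and $d$ is *$u$-reduced*. The latter means that $d\geq0$ away from $u$, and that every nonempty $A\subseteq V\setminus\{u\}$ contains a vertex $v$ with $d^A(v)<0$.

**Theorem 2.** *We have $r^{\rm alg}(G,\delta)=r_G(\delta)$ in each of the following cases:*

* *(a) $r_G(\delta)\le0$;*
* *(b) $G$ is binary, that is, it consists of two vertices of weight zero joined by $g+1$ edges;*
* *(c) $G$ is weightless and loopless, and $\delta$ is rank-explicit.*

### Previous work

Caporaso [Cap] introduced the algebraic rank and conjectured that it equals $r_G$. The inequality $r^{\rm alg}\le r_G$ is the main theorem of Caporaso, Len and Melo [CLM, Theorem 4.2]. They also proved Theorem 2 and showed that equality can fail. Kawaguchi and Yamaki [KY] found further cases of equality, and Len [Len] found further cases of strict inequality. Barbosa, Christ and Melo [BCM, Theorem A] strengthened the inequality to $r^{\rm ALG}\le r_G$.

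The proof of the inequality in [CLM] has five parts.

1. Reduce the problem from $\widehat G$ to $G$ (Lemma 3.3).
2. Fix a base vertex $u$ and choose a representative of $\delta$ using the existence theorem for $u$-reduced divisors [BN, Proposition 3.1].
3. Split $V$ into the layers of Dhar's burning algorithm, and use the fact that for a reduced divisor these layers exhaust $V$ (§3.4).
4. Bound the space of sections vanishing on $C_u$ by descending induction over the layers (Lemma 4.1).
5. Treat $C_u$ separately with another exact sequence (Theorem 4.2).

The proof in [BCM] also starts from parts 1 and 2. I know of no earlier proof that avoids reduced divisors.

### What is new

The statements are known, and the contribution is a simpler proof. The hypothesis of Theorem 1 supplies a line bundle for *every* representative of $\delta$. The earlier proof uses only one representative, which must first be put in a normal form. We use the hypothesis afresh at each move of a game, so no normal form is needed.

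Parts 2–5 are replaced by the choice of one minimal set (Step 2 below) and the observation that in an endless game every vertex fires (Step 3). There is no base vertex, no ordering of the components and no induction over subcurves. No theorem about graphs is quoted.

Some ingredients are borrowed. Step 1 is the parity argument of [CLM, Lemma 3.3], proved again in full. Step 3 adapts an argument of Björner, Lovász and Shor [BLS] from single vertices to sets. Like [CLM], we use the following form of Riemann–Roch and Clifford's inequality. If $M$ is a line bundle on an irreducible nodal curve $C$ of arithmetic genus $g$, and $e\geq 0$ is an integer, then
$$h^0(C,M)>e\quad\Longrightarrow\quad \deg M\ge\min\{2e,\ e+g\}.\tag{1}$$
This classical fact is the one-vertex case of Theorem 1, so every proof must contain it. Its short proof is recalled in the appendix.

## 2. Proof of Theorem 1

Let $E$ be an effective divisor of degree $r$ on $\widehat G$. For $v\in V$, let $e(v)$ be the number of chips of $E$ on $R_v$, and put
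$$c(v)=\min\{2e(v),\ e(v)+g(v)\}.$$
For $A\subseteq V$ write $e(A)=\sum_{v\in A}e(v)$, so that $e(V)=r$.

**Step 1. It suffices to find $d\in\delta$ with $d\ge c$.**

Round $E$ up to an even number at each new vertex, and call the result $E'$. This adds at most $\min\{e(v),g(v)\}$ chips on $R_v$, so $E'$ has at most $c(v)$ chips there. Since $2z\sim2v$ for each new vertex $z\in R_v$, the divisor $E'$ is equivalent to a divisor $c'\le c$ supported on $V$. If $d\ge c$, then
$$d-E\sim(d-c')+(E'-E)\ge0 .$$

**Step 2. For every $d\in\delta$ there is a nonempty set $A\subseteq V$ with $d^A\ge c$ on $A$.**

Choose a curve $X$ dual to $G$ and a line bundle $L$ of multidegree $d$ with $h^0(X,L)>r$. For $A\subseteq V$, let $H_A$ be the space of sections of $L$ that vanish identically on $C_w$ for all $w\notin A$. The inequality
$$\dim H_A>e(A)$$
holds for $A=V$ and fails for $A=\varnothing$. Let $A$ be a minimal set for which it holds, and let $v\in A$.

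The restriction map $H_A\to H^0(C_v,L|_{C_v})$ has kernel $H_{A\setminus\{v\}}$. By minimality this kernel has dimension at most $e(A)-e(v)$, so the image has dimension greater than $e(v)$.

The sections in the image vanish at the $\operatorname{out}_A(v)$ points where $C_v$ meets the components outside $A$. These are distinct smooth points of $C_v$. Subtracting them from $L|_{C_v}$ gives a line bundle of degree $d^A(v)$ with $h^0>e(v)$. By (1), $d^A(v)\ge c(v)$.

**Step 3. Keep firing.**

Start from any $d_0\in\delta$, and obtain $d_{n+1}$ from $d_n$ by firing a set given by Step 2. A vertex $v$ that fires is left with at least $c(v)$ chips, and a vertex that does not fire loses nothing. Hence *once $v$ has fired, it holds at least $c(v)$ chips forever*.

For the same reason, $d_n(v)\ge\min\{d_0(v),c(v)\}$ for all $n$ and $v$. The degree of $d_n$ is constant, so the numbers $d_n(v)$ are also bounded above.

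The fired sets are nonempty, so some vertex fires infinitely often. Any neighbour of such a vertex also fires infinitely often: otherwise it would eventually stop losing chips while still receiving infinitely many. Since $G$ is connected, every vertex fires. Therefore $d_n\ge c$ for large $n$. ∎

## 3. Proof of Theorem 2

Nothing in this section is needed for Theorem 1. We use two lemmas, which isolate arguments from [CLM, Remark 2.1 and Corollary 4.3]. The simplification here is to obtain the required sections by pulling back along a map to $\mathbb P^1$. This replaces the inductive construction of special curves, the induction along the Dhar decomposition, and the saturation of graphs in [CLM, Lemmas 5.5 and 5.12, Proposition 5.14].

The first lemma is a converse to Step 3.

**Lemma 3.** *If $d\sim d'$ on $G$, then there is a nonempty set $A\subseteq V$ with $d^A\ge d'$ on $A$.*

*Proof.* There is a function $f\colon V\to\mathbb Z$, counting firings with sign, such that
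$$d'(v)=d(v)-\sum_{vw}\bigl(f(v)-f(w)\bigr),$$
where the sum runs over the edges at $v$. Let $A$ be the set where $f$ is largest. For $v\in A$ the sum is at least $\operatorname{out}_A(v)$. ∎

**Lemma 4.** *Let $N$ be a line bundle on a curve $X$ dual to $G$, with $h^0(Y,N|_Y)>\ell$ for every nonempty union $Y$ of components. If some $d'\in\delta$ is at least the multidegree of $N$, then $r^{\rm alg}(G,\delta)\ge\ell$.*

*Proof.* Let $d\in\delta$, and take $A$ as in Lemma 3. Let $Y=\bigcup_{v\in A}C_v$, and let $P$ be the sum of the points where $Y$ meets the other components. Choose an effective divisor $D$ on $Y$, supported at smooth points of $X$, of degree $d^A(v)-\deg N|_{C_v}\ge0$ on each $C_v\subseteq Y$.

Then $N|_Y(D+P)$ has degree $d(v)$ on each $C_v\subseteq Y$. Glue it along $P$ to any line bundle on the union of the other components whose degrees are those prescribed by $d$. This gives a line bundle $L$ on $X$ of multidegree $d$.

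The sections of $N|_Y$ inject into those of $N|_Y(D)=L|_Y(-P)$, and these extend by zero to $X$. So $h^0(X,L)>\ell$. Since $X$ is fixed and $d\in\delta$ was arbitrary, the lemma follows. ∎

By Theorem 1, it suffices in each case to prove $r^{\rm alg}(G,\delta)\ge r_G(\delta)$.

**Case (a).** There is nothing to prove if $r_G(\delta)=-1$. If $r_G(\delta)=0$, then the members of $\delta$ are equivalent on $\widehat G$ to an effective divisor. Moving all chips of each $R_v$ to $v$ takes equivalent divisors on $\widehat G$ to equivalent divisors on $G$. So $\delta$ contains an effective divisor. Apply Lemma 4 with any $X$, with $N=\mathcal O_X$ and $\ell=0$.

**Case (c).** Here $\widehat G=G$. Take $d$ and $u$ as in the definition of rank-explicit, and put $\ell=\max\{d(u),-1\}$.

The divisor $F=d-(\ell+1)u$ is negative at $u$ and equals $d$ elsewhere. If $F$ were equivalent to an effective divisor, Lemma 3 would give a nonempty set $A$ with $F^A\ge0$ on $A$. Such a set cannot contain $u$, so it would contradict the fact that $d$ is $u$-reduced. Hence $r_G(\delta)\le\ell$.

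It remains to show $r^{\rm alg}(G,\delta)\ge\ell$, and we may assume $\ell\geq0$. Choose distinct points $p_\varepsilon\in\mathbb P^1$, one for each edge $\varepsilon$ of $G$. Take a copy $C_v$ of $\mathbb P^1$ for each vertex. For each edge $\varepsilon=vw$, glue $p_\varepsilon\in C_v$ to $p_\varepsilon\in C_w$.

The resulting curve $X$ is dual to $G$, and the identity maps of the components glue to a morphism $\pi\colon X\to\mathbb P^1$. The bundle $N=\pi^*\mathcal O(\ell)$ has degree $\ell\le d(v)$ on each $C_v$. It has $\ell+1$ sections that remain independent on every component. Lemma 4 now gives $r^{\rm alg}(G,\delta)\ge\ell$.

**Case (b).** By (a), we may assume that $\delta$ contains a divisor $(a,b)$ with $0\le a\le b$. If $b\le g$, then $\delta$ is rank-explicit and (c) applies.

If $b>g$, subtract the effective divisor $(a+1,b-g)$ to get $(-1,g)$. The divisors equivalent to this one are $(-1+n(g+1),\,g-n(g+1))$ with $n\in\mathbb Z$, and none is effective. Hence $r_G(\delta)\le a+b-g$. On the other hand, every curve dual to $G$ has arithmetic genus $g$. By Riemann–Roch, every line bundle of degree $a+b$ on it has $h^0-1\ge a+b-g$. ∎

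## Appendix: the classical bound (1)

Clifford's inequality for singular irreducible curves is proved in [EKS]. We recall a standard argument, which needs only the Riemann–Roch theorem for nodal curves [ACG, Chapter X].

Let $K$ be the dualizing line bundle of $C$, so that $h^0(K)=g$. Put $a=h^0(M)\geq e+1$ and $b=h^0(K\otimes M^{-1})$. Riemann–Roch states that
$$\deg M=a-b+g-1.$$
If $b=0$, this gives $\deg M\ge e+g$.

If $b>0$, fix a smooth point of $C$. Since $C$ is integral, the nonzero sections of $M$ have exactly $a$ different vanishing orders there, and those of $K\otimes M^{-1}$ have exactly $b$. Their products are sections of $K$ with at least $a+b-1$ different vanishing orders. Thus $g\ge a+b-1$, and $\deg M\ge2a-2\ge2e$. ∎
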